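\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=1.25in,top=1.05in,right=1.25in,bottom=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\bc}{\mathfrak c}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Test ideals via a single alteration]{Test ideals of non-principal ideals via a single alteration: a short proof}
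\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwede and Tucker showed that, for an ideal $\ba$ on an $F$-finite log $\bQ$-Gorenstein pair $(X,\Delta)$, the trace from one alteration computes the test ideals $\tau(X,\Delta,\ba^t)$ for all real $t\geq 0$. We give a short proof of this theorem, and of the discreteness and rationality of $F$-jumping numbers on which it depends. We do not assume the principal case of either result.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ba$ be a non-zero ideal sheaf on a normal scheme $X$, and let $\Delta$ be a $\bQ$-divisor with $K_X+\Delta$ $\bQ$-Cartier. For varieties in characteristic zero, one log resolution computes all of the multiplier ideals $\mathcal J(X,\Delta,\ba^t)$. Their counterparts in characteristic $p>0$, the test ideals $\tau(X,\Delta,\ba^t)$ originating in \cite{HY03}, are defined using all iterates of Frobenius. Schwede and Tucker proved that they nevertheless obey the same formula, with an alteration in place of the resolution. The purpose of this article is to give a simpler proof of their theorem.

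\begin{theoremA}[Test ideals via alterations, {\cite[Theorem A]{ST14a}}]
Let $X$ be a normal integral $F$-finite scheme as in Convention~\ref{conv}, $\Delta$ a $\bQ$-divisor with $K_X+\Delta$ $\bQ$-Cartier, and $\ba\neq0$ an ideal sheaf. There is an alteration $W_0\to X$, finite over the blowup of $\ba$, with the following property. If $\rho\colon W\to X$ is any normal alteration dominating $W_0$ and $\ba\cO_W=\cO_W(-H)$, then
\[
\Tr_\rho\big(\rho_*\cO_W(\lceil K_W-\rho^*(K_X+\Delta)-tH\rceil)\big)=\tau(X,\Delta,\ba^t)
\]
for all real $t\geq0$. If $X$ is essentially of finite type over a perfect field, $W$ can be taken regular.

If instead $X$ is essentially of finite type over a field of characteristic zero and $W_0$ is a log resolution, the same formula gives $\mathcal J(X,\Delta,\ba^t)$.
\end{theoremA}

As in \cite{ST14a}, we must first control the \emph{$F$-jumping numbers}, those $t>0$ such that $\tau(X,\Delta,\ba^s)\neq\tau(X,\Delta,\ba^t)$ for all $s<t$.

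\begin{theoremB}[Discreteness and rationality, {\cite[Theorem B]{ST14a}}]
For $(X,\Delta,\ba)$ as above in characteristic $p$, there is an integer $N>0$ such that
\[
\tau(X,\Delta,\ba^t)=\tau(X,\Delta,\ba^{\lfloor Nt\rfloor/N})\qquad\text{for all } t\geq 0.
\]
In particular, every $F$-jumping number lies in $\frac1N\bZ$.
\end{theoremB}

For principal $\ba$, Theorem A comes from \cite{BST15,STZ12} and Theorem B from \cite{BMS09,KLZ09,BSTZ10,STZ12}. The proof in \cite{ST14a} builds on the principal case in several stages. It describes test ideals on the normalized blowup, and makes that description effective by Serre vanishing. It then rules out rational accumulation points of jumping numbers, and appeals to the argument of \cite{KLZ09} for the irrational ones. Finally, it uses a Koszul complex to prove a Skoda theorem for trace images, which handles unbounded $t$. Ajit and Simper \cite{AS25} have since given another proof of Theorem B. They reduce to the principal case by computing the test modules of the extended Rees algebra, starting from the blowup description of \cite{ST14a}.

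None of these stages occurs below. Theorem B follows from one Noetherian induction, carried out on the ring itself and for all exponents at once. Taking $N$th roots of generators then reduces Theorem A to integer exponents, where the only global fact needed about the blowup is that modules of twisted global sections are finitely generated. Apart from this, we use standard duality theory and the existence of test ideals. De Jong's theorem serves only to make $W$ regular.

Several of the ingredients are borrowed. The $c^2$ estimate of Lemma~\ref{lem.square} and the induction following it adapt Gabber's proof of \cite[Lemma 13.1]{Gab04}; see also \cite[Section 2.1]{Bli13}. Our contribution there is to apply his method to the roundings $\lfloor Nt\rfloor/N$ as $N$ varies. Taking a finite cover of the blowup and composing with Frobenius is the strategy of \cite{ST14a}, and the passage from jumping numbers to all real $t$ is from \cite{STZ12}. Roots of generators are a familiar device in mixed characteristic \cite{MS18}. The facts in Section~\ref{sec.test} and Lemmas~\ref{lem.easy} and~\ref{lem.cover} are known; we include their proofs so that the whole argument is visible.

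\section{The main ideas in two simple cases}

This section is only motivation. Take $X=\Spec R$ with $K_X=\Delta=0$, let $\ba$ have $r$ generators, and write $\tau(t)=\tau(X,\ba^t)$.

Suppose first that $R/\ba$ has finite length. For $t\leq r$ the ideal $\tau(t)$ lies between $\ba^r\tau(0)$ and $\tau(0)$, so there are finitely many jumping numbers in $(0,r]$. By Skoda's theorem there are finitely many modulo $\bZ$. Since $p$ times a jumping number is again one, they have a common denominator. For general $\ba$, we will choose a denominator $N$ that works on as large a locus as possible, and run this argument at a generic point of the complement. The issue is whether a denominator valid at one point remains valid nearby, as this involves infinitely many $t$. Lemma~\ref{lem.square} reduces it to finitely many.

Suppose next that $\ba=(f)$ and that $N$ is as in Theorem B. Let $S$ be the normalization of $R[f^{1/N}]$. Then $\tau(n/N)=\Tr(f^{n/N}\tau(\omega_S))$ for all integers $n\geq0$. Thus a single finite extension of $S$ whose trace image is $\tau(\omega_S)$ computes every $\tau(n/N)$, and hence every $\tau(t)$. For general $\ba$ we do this on each chart of the blowup. That gives the right answer for $n\gg0$, and Frobenius carries the answer from $p^en$ down to $n$.

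\section{Test ideals and parameter test modules}\label{sec.test}

\begin{convention}\label{conv}
Except at the very end, schemes are Noetherian, separated, integral and $F$-finite of characteristic $p>0$, and so are excellent. As in \cite{ST14a}, $X$ has a dualizing complex with $F^!\omega_X^\bullet\cong\omega_X^\bullet$. This always holds locally, so it is no restriction in Theorem B. It also holds for $X$ essentially of finite type over a perfect field. Schemes of finite type over $X$ inherit these data. An \emph{alteration} is a proper, dominant, generically finite map.
\end{convention}

We regard the canonical sheaf $\omega_X$ as a subsheaf of its generic stalk $\Omega_X$, a one-dimensional vector space over the function field. An alteration $\rho\colon W\to X$ has a non-zero trace $\rho_*\omega_W\to\omega_X$, compatible with composition and localization \cite[Section 2]{BST15}. We also write $\Tr\colon\Omega_W\to\Omega_X$ for its generic stalk, and use it to identify the two spaces when $\rho$ is birational. The trace of Frobenius is an additive map
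\[
\kappa\colon\Omega_X\to\Omega_X,\qquad \kappa(c^px)=c\,\kappa(x),
\]
which commutes with all other traces. A submodule $M$ is \emph{stable} if $\kappa(M)\subseteq M$.

For the rest of this section $X=\Spec R$ is normal, $\ba=(f_1,\dots,f_r)$ with all $f_i\neq0$, and $\Gamma=K_X+\Delta$. The choice of $K_X$ identifies $\Omega_X$ with the function field. We may assume $\Delta\geq0$. Indeed, in general the test ideal is defined by locally adding a Cartier divisor $D$ to $\Delta$, which twists both sides of Theorems A and B by $\cO_X(-D)$. Set
\[
I_e=\ba^{\lceil t(p^e-1)\rceil}\cdot R(-\lceil(p^e-1)\Gamma\rceil).
\]
By duality, the $R$-linear maps $F^e_*R(\lceil(p^e-1)\Delta\rceil)\to R$ are the maps $x\mapsto\kappa^e(ux)$ with $u\in R(-\lceil(p^e-1)\Gamma\rceil)$. So the usual definition reads: $\tau(X,\Delta,\ba^t)$ is the smallest non-zero ideal $J$ with $\kappa^e(I_eJ)\subseteq J$ for all $e$. It exists and commutes with localization, by the theory of test elements \cite{BSTZ10,Sch11}. We have
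\begin{equation}\label{eq.sum}
\tau(X,\Delta,\ba^t)=\sum_{e\geq0}\kappa^e(I_eM)\qquad\text{for every ideal }0\neq M\subseteq\tau(X,\Delta,\ba^t).
\end{equation}
Indeed, the right side is non-zero and contained in the left, and it satisfies the condition on $J$ because $I_e^{[p^j]}I_j\subseteq I_{e+j}$.

Likewise $\omega_R$ has a smallest non-zero stable submodule $\sigma=\tau(\omega_R)$; this is the case $K_X\leq0$, $\Delta=-K_X$, $t=0$. By minimality, $\kappa(\sigma)=\sigma$ and $\sum_j\kappa^j(M)=\sigma$ for every non-zero submodule $M\subseteq\sigma$. We define the \emph{parameter test modules} by
\begin{equation}\label{eq.tau}
\tau(t)=\tau(\omega_R,\ba^t)=\sum_{e\geq0}\kappa^e\big(\ba^{\lceil tp^e\rceil}\sigma\big).
\end{equation}
Clearly $\tau(0)=\sigma$, the modules $\tau(t)$ decrease as $t$ grows, and $\ba\,\tau(t)\subseteq\tau(t+1)$.

\begin{lemma}[{cf.\ \cite{HT04,BSTZ10}}]\label{lem.basic}
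For every real $t\geq0$:
\begin{itemize}
\item[(a)] the sum \eqref{eq.tau} is unchanged if $\sigma$ is replaced by any non-zero submodule $M\subseteq\sigma$;
\item[(b)] $\kappa(\tau(pt))=\tau(t)$;
\item[(c)] $\tau(t+\varepsilon)=\tau(t)$ for some $\varepsilon>0$;
\item[(d)] $\tau(t)=\ba\,\tau(t-1)$ if $t\geq r$ \textup{(Skoda's theorem)}.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\kappa^e(\ba^{\lceil tp^e\rceil}\kappa^j(M))\subseteq\kappa^{e+j}(\ba^{\lceil tp^{e+j}\rceil}M)$, and summing over $e$ and $j$ gives (a). The case $M=\sigma$, $j=1$ shows that the terms of \eqref{eq.tau} ascend. So the term $e=0$ may be dropped, which is (b).

By (a) with $M=\ba\sigma$ and the Noetherian property, there is an $e_1$ with
\[
\tau(t)=\sum_{e\leq e_1}\kappa^e(\ba^{\lceil tp^e\rceil+1}\sigma)\subseteq\tau(t+p^{-e_1}),
\]
which gives (c). If $t\geq r$, every monomial of degree $\lceil tp^e\rceil$ in the $f_i$ is divisible by some $f_i^{p^e}$. Thus $\ba^{\lceil tp^e\rceil}=\ba^{[p^e]}\ba^{\lceil(t-1)p^e\rceil}$, and (d) follows.
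\end{proof}

The next lemma removes $\Delta$ and rescales $t$. It is a form of the transformation rule for finite maps \cite{ST14b}.

\begin{lemma}\label{lem.roots}
Suppose $m\Gamma=\Div(g)$ for an integer $m>0$, and let $N>0$ be an integer. Let $S$ be the normalization of $R$ in a field obtained by adjoining roots $h=g^{1/m}$ and $f_1^{1/N},\dots,f_r^{1/N}$, and put $\bb=(f_1^{1/N},\dots,f_r^{1/N})S$. Then for all $t\geq0$,
\[
\tau(X,\Delta,\ba^t)=\Tr\big(h\cdot\tau(\omega_S,\bb^{Nt})\big).
\]
\end{lemma}

\begin{proof}
Fix $t$. The pigeonhole principle gives $\bb^{N(n+r)}\subseteq\ba^nS\subseteq\bb^{Nn}$ for all $n$. The difference $\lceil Ntp^e\rceil-N\lceil t(p^e-1)\rceil$ is bounded, and the fractional ideal $h^{-p^e}R(-\lceil(p^e-1)\Gamma\rceil)S$ depends only on $p^e$ modulo $m$. Hence there is a non-zero $c\in R$ such that
\[
c\,I_eS\ \subseteq\ h^{p^e}\bb^{\lceil Ntp^e\rceil}\ \subseteq\ c^{-1}I_eS\qquad\text{for all }e.
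\]
Choose a non-zero $S$-submodule $M\subseteq\tau(\omega_S)$ so small that $c^{-1}\Tr(M)\subseteq\tau(X,\Delta,\ba^t)$. Note that $\Tr(M)\neq0$, as $M$ spans $\Omega_S$ over the fraction field of $R$. By Lemma~\ref{lem.basic}(a),
\[
\Tr\big(h\cdot\tau(\omega_S,\bb^{Nt})\big)=\sum_e\kappa^e\Tr\big(h^{p^e}\bb^{\lceil Ntp^e\rceil}M\big).
\]
This lies between $\sum_e\kappa^e(I_e\,c\Tr(M))$ and $\sum_e\kappa^e(I_e\,c^{-1}\Tr(M))$. Both equal $\tau(X,\Delta,\ba^t)$ by \eqref{eq.sum}.
\end{proof}

\section{Discreteness and rationality of $F$-jumping numbers}

We keep the notation $\tau(t)=\tau(\omega_R,\ba^t)$. For an integer $N>0$ put
\[
\tau_N(t)=\tau(\lfloor Nt\rfloor/N)\supseteq\tau(t).
\]
Lemma~\ref{lem.basic}(b) gives $\kappa(\tau_N(pt))=\tau_{pN}(t)$. The following lemma is the key step.

\begin{lemma}\label{lem.square}
Suppose $c\in R$ satisfies $c\,\tau_N(t)\subseteq\tau(t)$ for the finitely many $t\in\frac1{pN}\bZ\cap[0,r)$. Then $c^2\tau_N(t)\subseteq\tau(t)$ for all real $t\geq0$.
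\end{lemma}

\begin{proof}
By Skoda's theorem the hypothesis extends to all $t\geq 0$ in $\frac1{pN}\bZ$. Equivalently, $c\,\tau_N(t)\subseteq\tau_{pN}(t)$ for all real $t\geq0$. We claim that $c^2\tau_N(t)\subseteq\tau_{p^eN}(t)$ for all $e$ and $t$. This is trivial for $e=0$. If it holds for $e$ and all $t$, then
\[
c^2\tau_N(t)\subseteq c\,\tau_{pN}(t)=\kappa\big(c^p\tau_N(pt)\big)\subseteq\kappa\big(\tau_{p^eN}(pt)\big)=\tau_{p^{e+1}N}(t),
\]
since $p\geq2$. This proves the claim. Given $t$, choose $e$ and $s\in\frac1{p^eN}\bZ$ with $s\geq t$ and $\lfloor Ns\rfloor=\lfloor Nt\rfloor$. Then $c^2\tau_N(t)=c^2\tau_N(s)\subseteq\tau(s)\subseteq\tau(t)$.
\end{proof}

\begin{theorem}\label{thm.disc}
There is an $N>0$ such that $\tau_N(t)=\tau(t)$ for all $t\geq0$.
\end{theorem}

\begin{proof}
Consider the ideals
\[
\bc_N=\{c\in R\mid c\,\tau_N(t)\subseteq\tau(t)\text{ for all }t\geq0\}.
\]
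If $N$ divides $N'$ then $\bc_N\subseteq\bc_{N'}$. Choose $N$ with $\bc_N$ maximal among these ideals. Suppose that $\bc_N\neq R$, and let $P$ be a minimal prime over it.

For $t\in[\frac kN,\frac{k+1}N)$, the module $\tau(t)_P$ lies between $\bc_N\tau(\frac kN)_P$ and $\tau(\frac kN)_P$, and the quotient of these has finite length. So $\tau(t)_P$ takes finitely many values on each bounded interval.

Call $t>0$ a \emph{jump} if $\tau(s)_P\neq\tau(t)_P$ for all $s<t$. We now argue as in \cite[Theorem 3.1]{BMS08}. If $t>r$ is a jump then so is $t-1$, by Lemma~\ref{lem.basic}(d). Hence there are finitely many jumps modulo $\bZ$. If $t$ is a jump then so is $pt$, by Lemma~\ref{lem.basic}(b), since $\kappa(M_P)=\kappa(M)_P$ for any submodule $M$. Hence $p^at\equiv p^bt$ modulo $\bZ$ for some $a\neq b$, and $t$ is rational.

All jumps therefore lie in $\frac1{N'}\bZ$ for some multiple $N'$ of $N$. By Lemma~\ref{lem.basic}(c), this means that $\tau_{N'}(t)_P=\tau(t)_P$ for all $t$. So some $c\notin P$ satisfies the finitely many conditions of Lemma~\ref{lem.square} for $N'$. Then $c^2\in\bc_{N'}=\bc_N\subseteq P$, a contradiction.
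\end{proof}

\begin{proof}[Proof of Theorem B]
Cover $X$ by finitely many affine open sets on which a multiple of $K_X+\Delta$ is principal. On each, use Lemma~\ref{lem.roots} with $N=1$ and apply Theorem~\ref{thm.disc} to $(S,\ba S)$. Take a common multiple of the resulting integers.
\end{proof}

\section{Test ideals via a single alteration}

Call an alteration $\rho\colon W\to X$ \emph{admissible} if $W$ is normal and $\ba\cO_W=\cO_W(-H)$ is invertible. The left side of the formula in Theorem A is
\[
J_W(X,\Delta,\ba^t)=\Tr\big(\rho_*\omega_W(-\lfloor\rho^*\Gamma+tH\rfloor)\big).
\]
When $X=\Spec R$, we also put
\[
J_W(t)=J_W(\omega_R,\ba^t)=\Tr\big(H^0(W,\omega_W(-\lfloor tH\rfloor))\big).
\]
Write $W^{(e)}$ for the admissible alteration $\rho\circ F^e\colon W\to X$. Since $(F^e)^*H=p^eH$,
\begin{equation}\label{eq.frob}
J_{W^{(e)}}(t)=\kappa^e\big(J_W(p^et)\big).
\end{equation}

\begin{lemma}[{cf.\ \cite{BST15}}]\label{lem.easy}
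Let $W\to X$ be admissible.
\begin{itemize}
\item[(a)] If $\eta\colon W'\to W$ is a normal alteration, then $J_{W'}\subseteq J_W$, in both senses above.
\item[(b)] If $X=\Spec R$, then $\tau(t)\subseteq J_W(t)$ for all $t\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), let $D$ be $\rho^*\Gamma+tH$ or $tH$. It suffices to show that $\Tr_\eta$ maps $\eta_*\omega_{W'}(-\lfloor\eta^*D\rfloor)$ into $\omega_W(-\lfloor D\rfloor)$. The target is reflexive, so we may work over the regular locus of $W$. There $\lfloor D\rfloor$ is Cartier and $\lfloor\eta^*D\rfloor\geq\eta^*\lfloor D\rfloor$, so the projection formula applies.

By (a) and \eqref{eq.frob}, $\kappa^e(J_W(p^et))\subseteq J_W(t)$. In particular the non-zero module $J_W(0)$ is stable, and so contains $\sigma$. Hence $\ba^{\lceil tp^e\rceil}\sigma\subseteq J_W(p^et)$. Applying $\kappa^e$ and summing over $e$ gives (b).
\end{proof}

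For the other containment we need a supply of finite covers. The next lemma and its proof are from \cite[Section 3]{BST15}. The middle paragraph is the equational lemma of \cite{HH92}, in the form given in \cite{HL07}.

\begin{lemma}\label{lem.cover}
Let $A$ be a domain as in Convention~\ref{conv}, not necessarily normal, and let $M\subseteq\Omega_A$ be a non-zero stable $A$-submodule. Then the normalization $B$ of $A$ in some finite extension of its fraction field satisfies $\Tr(\omega_B)\subseteq M$.
\end{lemma}

\begin{proof}
The image $Q_B$ of $\omega_B\to\Omega_A/M$ is a finitely generated torsion $A$-module, and it shrinks as $B$ grows. Choose $B$ so that the support of $Q_B$ is minimal. Suppose that $Q_B\neq0$, and let $P$ be a minimal prime of its support. It suffices to find a larger $B'$ with $(Q_{B'})_P=0$. As normalization commutes with localization, we may assume that $(A,P)$ is local of dimension $d\geq1$ and that $Q_B$ has finite length. Local duality identifies $H^d_P(B)$ with the Matlis dual of $\omega_B$, naturally in $B$, and under it Frobenius is dual to $\kappa$. The kernel of $\omega_B\to Q_B$ is stable, so the dual $Q_B^\vee\subseteq H^d_P(B)$ is a finite length $A$-submodule preserved by Frobenius.

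Let $\xi\in Q_B^\vee$. Its Frobenius iterates span a finitely generated module, so $G(\xi)=0$ for some additive polynomial $G(T)=T^{p^s}+\sum_{j<s}a_jT^{p^j}$ over $A$. Take parameters $x_1,\dots,x_d$ of $A$ with product $x$, and put $y_i=x/x_i$. Then
\[
H^d_P(B)=B[1/x]\Big/\sum_iB[1/y_i].
\]
Lift $\xi$ to $z\in B[1/x]$, and write $G(z)=\sum_ib_i$ with $b_i\in B[1/y_i]$. In a finite field extension, choose $z_i$ with $G(z_i)=b_i$ for $i<d$, and put $z_d=z-\sum_{i<d}z_i$. By additivity $G(z_d)=b_d$ as well. Let $B'$ be the normalization of $B$ in this field. Since $G$ is monic, $z_i\in B'[1/y_i]$ for all $i$. Thus $\xi$ maps to zero in $H^d_P(B')$.

Doing this for finitely many generators, we find $B'$ such that $Q_B^\vee\to H^d_P(B')$ is zero. Dually $\omega_{B'}\to Q_B$ is zero, that is, $Q_{B'}=0$.
\end{proof}

We can now treat all integer exponents at once.

\begin{proposition}\label{prop.integer}
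For $X=\Spec R$ there is an admissible alteration $V\to X$, finite over the blowup of $\ba$, such that $J_V(n)\subseteq\tau(n)$ for all integers $n\geq0$.
\end{proposition}

\begin{proof}
The blowup $Y=\Proj\bigoplus_n\ba^n$ is covered by the spectra of the rings $A_i=R[\ba/f_i]$. Put\footnote{These are the sections on each chart of the sheaf attached to $\bigoplus_k\tau(k)$. This graded module appears in \cite[Section 5]{HY03} and \cite{AS25} in the description of the test module of the Rees algebra. We need only the stability of the $M_i$.}
\[
M_i=\bigcup_{k\geq0}f_i^{-k}\tau(k)\subseteq\Omega_X.
\]
Since $\ba\,\tau(k)\subseteq\tau(k+1)$, the union is ascending and is an $A_i$-module. It is stable because $\kappa(f_i^{-pk}\tau(pk))=f_i^{-k}\tau(k)$. Apply Lemma~\ref{lem.cover} to $(R,\sigma)$ and to each $(A_i,M_i)$, and let $W$ be the normalization of $Y$ in a finite extension containing the $r+1$ resulting fields. Then $W$ dominates the cover found for $R$, so $J_W(0)\subseteq\sigma$. Restricting sections to the $i$th chart, where $H=\Div(f_i)$, gives
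\begin{equation}\label{eq.chart}
J_W(n)\subseteq f_i^nM_i\qquad\text{for all $i$ and $n$.}
\end{equation}

The map $W\to Y$ is finite and $\cO_W(-H)$ is the pullback of $\cO_Y(1)$. By Serre's finiteness theorem \cite[\S2.3]{EGA}, the module $\bigoplus_{n\geq0}H^0(W,\omega_W(-nH))$ is finitely generated over $\bigoplus_n\ba^n$. So there is an $n_0$ with $J_W(n_0+l)=\ba^lJ_W(n_0)$ for all $l\geq0$. As $J_W(n_0)$ is finitely generated, \eqref{eq.chart} provides $k>0$ with $f_i^kJ_W(n_0)\subseteq\tau(n_0+k)$ for all $i$. For $l\geq rk$ we have $\ba^l=\sum_if_i^k\ba^{l-k}$, and therefore
\[
J_W(n_0+l)=\ba^lJ_W(n_0)\subseteq\ba^{l-k}\tau(n_0+k)\subseteq\tau(n_0+l).
\]

Take $V=W^{(e)}$ with $p^e\geq n_0+rk$. Then $J_V(0)\subseteq J_W(0)\subseteq\tau(0)$, and for $n\geq1$,
\[
J_V(n)=\kappa^e\big(J_W(p^en)\big)\subseteq\kappa^e\big(\tau(p^en)\big)=\tau(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A in characteristic $p$]
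Suppose first that $X=\Spec R$ and $m\Gamma=\Div(g)$. Take $N$ from Theorem B, and then $S$, $h$ and $\bb$ from Lemma~\ref{lem.roots}. Let $V\to\Spec S$ be given by Proposition~\ref{prop.integer} for $(S,\bb)$. It is finite over the blowup of $\ba$, since $S[\bb/f_i^{1/N}]$ is finite over $R[\ba/f_i]$.

Let $W\to V$ be any normal alteration. On $W$ we have $\rho^*\Gamma=\Div(h)$. We also have $\ba\cO_W=(\bb\cO_W)^N$, because locally one of the $f_i^{1/N}$ divides the others. Together with Lemma~\ref{lem.roots}, this gives
\[
J_W(X,\Delta,\ba^t)=\Tr\big(h\cdot J_W(\omega_S,\bb^{Nt})\big),\qquad
\tau(X,\Delta,\ba^t)=\Tr\big(h\cdot\tau(\omega_S,\bb^{Nt})\big).
\]
By Lemma~\ref{lem.easy}(b), the first module contains the second for every $t$. By Proposition~\ref{prop.integer} and Lemma~\ref{lem.easy}(a), they are equal when $Nt\in\bZ$. For arbitrary $t\geq0$, put $s=\lfloor Nt\rfloor/N$. Then
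\[
\tau(X,\Delta,\ba^t)\subseteq J_W(X,\Delta,\ba^t)\subseteq J_W(X,\Delta,\ba^s)=\tau(X,\Delta,\ba^s)=\tau(X,\Delta,\ba^t).
\]

In general, cover $X$ by finitely many such affine sets $U_j$, with alterations $V_j\to U_j$ as above. Each $V_j$ is the normalization of the blowup of $\ba|_{U_j}$ in a finite field extension. Let $W_0$ be the normalization of the blowup of $\ba$ in a finite extension containing all of these fields. Then $W_0$ dominates $V_j$ over $U_j$, and so has the required property. If $X$ is essentially of finite type over a perfect field, $W_0$ admits a regular alteration by \cite[Theorem 4.1]{dJ96}.
\end{proof}

Any admissible alteration and $W_0$ are dominated by a third. Lemma~\ref{lem.easy}(a) therefore also recovers the formula $\tau(X,\Delta,\ba^t)=\bigcap_WJ_W(X,\Delta,\ba^t)$ of \cite{ST14a}, where $W$ runs over all admissible alterations. We end with the standard argument in characteristic zero (cf.\ \cite{BST15}).

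\begin{proof}[Proof of Theorem A in characteristic zero]
Let $\mu\colon W_0\to X$ be a log resolution, with $\ba\cO_{W_0}=\cO_{W_0}(-H_0)$. Put $D=\mu^*\Gamma+tH_0$, so that $\mathcal J(X,\Delta,\ba^t)=\mu_*\omega_{W_0}(-\lfloor D\rfloor)$. Let $\eta\colon W\to W_0$ be a normal alteration. The proof of Lemma~\ref{lem.easy}(a) gives $J_W(X,\Delta,\ba^t)\subseteq\mathcal J(X,\Delta,\ba^t)$. Since $\Tr_\eta(\eta^*\alpha)=(\deg\eta)\alpha$ for a top form $\alpha$, it remains to show that sections of $\omega_{W_0}(-\lfloor D\rfloor)$ pull back to sections of $\omega_W(-\lfloor\eta^*D\rfloor)$.

This is local on $W_0$, and after twisting by the Cartier divisor $\lfloor D\rfloor$ we may assume $\lfloor D\rfloor=0$. The reduced support $E$ of $D$ then has simple normal crossings. A regular top form $\alpha$ is a local equation of $E$ times a logarithmic form, and the pullback of a logarithmic form has at most simple poles. So for each prime divisor $Z\subseteq\eta^{-1}(E)$,
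\[
\ord_Z\eta^*\alpha\ \geq\ \ord_Z\eta^*E-1\ >\ \ord_Z\eta^*D-1,
\]
whence $\ord_Z\eta^*\alpha\geq\lfloor\ord_Z\eta^*D\rfloor$. Along all other prime divisors $\eta^*\alpha$ is regular and $\eta^*D$ has coefficient zero.
\end{proof}

\end{document}
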